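# Pathwise gain bounds and stability radii of stochastic linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reciprocal of the stochastic $H^\infty$-norm is a lower bound for the stability radius of a linear Itô system. We show that it can be too small by an arbitrary factor, both for the memoryless Lipschitz perturbations for which it was introduced and for non-random linear dynamic ones. For causal perturbations whose gain is bounded along every sample path, however, the bound is exact. Beyond it, such a perturbation makes the output energy grow exponentially with probability one.

## Introduction

The small gain theorem guarantees that a stable system remains stable under all feedback perturbations below a certain size. Its role in robust control rests on its converse. For time-invariant systems the guaranteed margin is the true one, so that minimizing an $H^\infty$-norm is the same as maximizing robustness [1]. With scalings, this extends to block-diagonal time-varying perturbations [2], [3]. For other system classes the converse is delicate. It can fail for time-varying systems [4] and for Markov jump systems [5], [6]. Exact margins are known if the nominal system is deterministic and the perturbation enters through white noise [7], [8]. Here we treat the case of a stochastic nominal system with a perturbed drift.

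Recall first the deterministic system
$$\dot x=Ax+Bu,\qquad y=Cx,\tag{1}$$
with $A$ Hurwitz and transfer function $G$. Its complex stability radius, the norm of the smallest destabilizing feedback $u=\Delta y$, is
$$r=1/\|G\|_\infty .\tag{2}$$
The value is the same whether $\Delta$ ranges over matrices, Lipschitz maps or causal operators.

The stochastic counterpart of (1) is
$$dx=(Ax+Bu)\,dt+Nx\,dw,\qquad y=Cx,\tag{3}$$
where $x(t)\in\mathbb R^n$ and $w$ is a standard real Wiener process with completed natural filtration $(\mathcal F_t)$. Inputs are progressively measurable and have locally square integrable paths. Those with $\|u\|^2=\mathbb E\int_0^\infty|u|^2dt<\infty$ form the space $L^2_w$. If (3) is mean-square stable and $x(0)=0$, then $\mathbb L:u\mapsto y$ is a bounded operator on $L^2_w$. Its norm is the stochastic $H^\infty$-norm.

The *stability radius* of a class of perturbations is the supremum of all $\rho$ such that $\mathbb E\int_0^\infty|x|^2dt<\infty$ for all initial states and all perturbations of size at most $\rho$. For $u=\Delta(y)$, where $\Delta(0)=0$ and $\Delta$ has Lipschitz constant $\rho$, Hinrichsen and Pritchard [9] proved
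$$r_{\rm Lip}\ge 1/\|\mathbb L\|.\tag{4}$$
They obtained equality in special cases. To our knowledge it has remained open whether (4) is always an equality over the complex field and, if not, whether $1/\|\mathbb L\|$ is the stability radius of any class of operators acting on signals.

The closest converse results, due to Petersen and James [10], Ugrinovskii [11] and Ugrinovskii and Petersen [12] (see also [13]), describe the uncertainty by constraints in the mean, such as
$$\mathbb E\int_0^t|u|^2ds\le\rho^2\,\mathbb E\int_0^t|y|^2ds+\text{const}.\tag{5}$$
Under (5), energy collected on one sample path may be spent on another. A causal operator of gain $\rho$ cannot do this. It satisfies
$$\int_0^t|u|^2ds\le\rho^2\int_0^t|y|^2ds\quad\text{for all $t$, almost surely.}\tag{6}$$

Besides $r_{\rm Lip}$ we consider four radii:

- $r_{\rm m}$ for possibly random memoryless perturbations, that is, all inputs with $|u(t)|\le\rho|y(t)|$;
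- $r_{\rm lin}$ for non-random causal linear operators of norm at most $\rho$ on $L^2(\mathbb R_+)$;
- $r_{\rm det}$ for non-random causal, possibly nonlinear, operators which satisfy the inequality in (6) for every continuous $y$;
- $r_{\rm c}$ for all inputs satisfying (6).

The small gain theorem and the inclusions between these classes give
$$1/\|\mathbb L\|\le r_{\rm c}\le r_{\rm m}\le r_{\rm Lip},\qquad r_{\rm c}\le r_{\rm det}\le r_{\rm lin}.\tag{7}$$

In Theorem I.1 we show that $r_{\rm Lip}\|\mathbb L\|$ and $r_{\rm lin}\|\mathbb L\|$ are unbounded already for $n=2$. Theorem I.3 characterizes the minimal systems with $r_{\rm m}\|\mathbb L\|=1$.

Our main result, Theorem II.1, states that $r_{\rm c}=1/\|\mathbb L\|$ always holds, and that the scaled norm gives the exact radius for block-diagonal perturbations. It replaces (5) by (6), and instability in mean square by almost sure exponential growth. For generic $(C,N)$ we also obtain $r_{\rm det}=1/\|\mathbb L\|$, in Theorem II.7. The proofs combine the time shift arguments of [2], [3] with Kelly's principle [14] of staking a fixed fraction of one's capital in a favourable game. Section III contains examples and a consequence for stabilization by noise.

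## I. Memoryless and linear perturbations

### A. The size of the gap

Let $0<\delta\le1$ and $a=(1+\delta)/2$, and consider
$$\begin{aligned}dx_1&=(-ax_1+u)\,dt+x_1\,dw,\\ dx_2&=(-ax_2+x_1)\,dt-x_2\,dw,\qquad y=x_2 .\end{aligned}\tag{8}$$

**Theorem I.1.** *System (8) is mean-square stable. For real as well as for complex perturbations,*
$$r_{\rm Lip}=r_{\rm m}=\frac{\delta(2+\delta)}4,\qquad r_{\rm lin}\ge\frac\delta{40},\qquad\frac1{\|\mathbb L\|}\le\delta^{3/2}.$$

Letting $\delta\to0$, we see that (4) cannot be reversed with any constant.

**Proof.** We admit complex signals. By Itô's formula, the moments $Z_{ij}=\mathbb E\,x_i\bar x_j$ satisfy
$$\dot Z_{11}=-\delta Z_{11}+2\operatorname{Re}\mathbb E\,u\bar x_1,\tag{9a}$$
$$\dot Z_{12}=-(2+\delta)Z_{12}+Z_{11}+\mathbb E\,u\bar x_2,\tag{9b}$$
$$\dot Z_{22}=-\delta Z_{22}+2\operatorname{Re}Z_{12}.\tag{9c}$$
For $u=0$ this system is triangular and stable.

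*The norm.* Let $x(0)=0$, $u=1$ on $[0,1]$ and $u=\kappa x_1$ afterwards, where $0<\kappa<\delta/2$. All signals are nonnegative. Put $m_{ij}=\int_0^\infty Z_{ij}\,dt$. By (9a), $m_{11}$ is finite and tends to infinity as $\kappa\uparrow\delta/2$. Moreover $\|u\|^2\le1+\kappa^2m_{11}$. Integration of (9b) and (9c) gives $(2+\delta)m_{12}\ge m_{11}$ and $\delta m_{22}=2m_{12}$. Since $\|y\|^2=m_{22}$,
$$\|\mathbb L\|^2\ge\frac8{\delta^3(2+\delta)}\ge\delta^{-3}.$$

*Memoryless perturbations.* Let $|u|\le\rho|y|$. Both scalar equations in (8) have positive fundamental solutions. Variation of constants therefore gives Volterra inequalities with positive kernels for $|x_1|$ and $|x_2|$. Iterating them, we find $|x_i|\le\hat x_i$, where $\hat x$ solves (8) with $u=\rho y$ and $\hat x_i(0)=|x_i(0)|$. For this feedback, (9) has the characteristic polynomial
$$(s+\delta)\big((s+\delta)(s+2+\delta)-4\rho\big).$$
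It is Hurwitz if and only if $4\rho<\delta(2+\delta)$. As $u=\rho y$ is itself a Lipschitz perturbation, this determines both $r_{\rm m}$ and $r_{\rm Lip}$.

*Linear perturbations.* Let $\Delta$ be non-random, causal and linear, with norm at most $\rho=\delta/40$. Consider the noise-free loop which is at rest before time $s$ and has state $\xi$ at time $s$. Denote its state by $\Psi(\cdot,s)\xi$ and its input by $\Theta(\cdot,s)\xi$. Each of the two stages has gain $1/a\le2$, the loop gain is at most $1/10$, and $e^{-at}$ has $L^2$-norm at most $1$. Hence, uniformly in $s$, the $L^2$-norms of the entries satisfy
$$\big[\|\Psi_{ij}\|\big]\le\begin{bmatrix}2&4\rho\\3&2\end{bmatrix},\qquad\big[\|\Theta_j\|\big]\le\begin{bmatrix}3\rho&2\rho\end{bmatrix}.$$

In the stochastic loop, second moments are locally bounded by (6) and Gronwall's lemma. Non-random bounded linear operators on $L^2(0,T)$ commute with the Itô integral, so that
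$$x(t)=\Psi(t,0)x(0)+\int_0^t\Psi(t,s)Nx(s)\,dw(s),$$
with $N=\operatorname{diag}(1,-1)$. The same formula with $\Theta$ gives $u$.

Now put $m_{ij}=\int_0^T|Z_{ij}|\,dt$, and let $c$ denote constants independent of $T$. The Itô isometry and the Cauchy–Schwarz inequality in $t$ yield
$$\begin{aligned}\int_0^T|\mathbb E\,u\bar x_1|\,dt&\le c+\rho\big(6m_{11}+(4+12\rho)m_{12}+8\rho m_{22}\big),\\ \int_0^T|\mathbb E\,u\bar x_2|\,dt&\le c+\rho\big(9m_{11}+12m_{12}+4m_{22}\big).\end{aligned}$$
From (9c) we get $\rho m_{22}\le c+m_{12}/20$. With $\rho\le1/40$, equation (9b) then gives
$$2m_{12}\le c+\tfrac54m_{11}+\tfrac12m_{12},$$
whence $m_{12}\le c+m_{11}$. Finally, (9a) gives $\delta m_{11}\le c+22\rho\,m_{11}$. Since $22\rho<\delta$, all $m_{ij}$ are bounded in $T$. ∎

### B. A criterion for equality

In this subsection let (3) be mean-square stable, $(A,B)$ controllable and $(C,A)$ observable, and put $\gamma=\|\mathbb L\|>0$. Complex systems are covered by separating real and imaginary parts, which changes neither $\gamma$ nor $r_{\rm m}$.

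**Lemma I.2.** *There exists $X>0$ such that*
$$R:=-\big(A^TX+XA+N^TXN+C^TC+\gamma^{-2}XBB^TX\big)\ge0.\tag{10}$$

**Proof.** For $\tilde\gamma>\gamma$, Theorem A.2 provides a solution $X>0$ of the strict inequality with $\tilde\gamma$ in place of $\gamma$. Dropping nonnegative terms, we obtain
$$A^TX+XA\le-C^TC,\qquad AX^{-1}+X^{-1}A^T\le-\tilde\gamma^{-2}BB^T.$$
Thus $W_o\le X\le\tilde\gamma^2W_c^{-1}$, where $W_o,W_c>0$ are the observability and controllability Gramians of (1). Any limit point for $\tilde\gamma\downarrow\gamma$ satisfies (10). ∎

Fix such an $X$, put $K=\gamma^{-2}B^TX$, and define
$$\mathcal A(Q)=(A+BK)^TQ+Q(A+BK)+N^TQN,\qquad\mathcal N(Q)=N^TQ+QN.$$
Let $\mathcal Q$ be the smallest linear space of symmetric matrices which contains $R$ and $C^TC-\gamma^2K^TK$ and is invariant under $\mathcal A$ and $\mathcal N$.

**Theorem I.3.** *We have $r_{\rm m}=1/\|\mathbb L\|$ if and only if there is a vector $\xi\ne0$ with $\xi^TQ\xi=0$ for all $Q\in\mathcal Q$. If no such vector exists, then (4) is strict.*

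**Proof.** For $V(x)=x^TXx$, Itô's formula and (10) give
$$V(x(0))-\mathbb EV(x(t))=\mathbb E\int_0^t\big(x^TRx+\gamma^2|u-Kx|^2+|y|^2-\gamma^2|u|^2\big)ds.\tag{11}$$
Under the feedback $u=Kx$ we also have
$$d(x^TQx)=x^T\mathcal A(Q)x\,dt+x^T\mathcal N(Q)x\,dw.\tag{12}$$

Suppose that $\xi$ exists, and let $x(0)=\xi$ and $u=Kx$. By (12), the values $x^TQ_jx$ for a basis $(Q_j)$ of $\mathcal Q$ solve a homogeneous linear Itô equation with initial value zero. So they vanish identically. Hence $|u|=|y|/\gamma$, and $\mathbb EV(x(t))$ is constant by (11). This proves $r_{\rm m}\le1/\gamma$, and equality follows from (7).

Conversely, let $r_{\rm m}=1/\gamma$ and $\rho_k=1/\gamma+1/k$. Suppose that $\mathbb EV(x(1))\le(1-1/k)V(x(0))$ held for all initial states and all inputs with $|u|\le\rho_k|y|$. Conditioning at integer times would give exponential decay in mean square, and thus $r_{\rm m}\ge\rho_k$. Hence there are trajectories $(x_k,u_k,y_k)$ with
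$$|u_k|\le\rho_k|y_k|,\qquad V(x_k(0))=1,\qquad\mathbb EV(x_k(1))>1-1/k.$$
Their second moments are uniformly bounded on $[0,1]$, so (11) implies
$$\mathbb E\int_0^1\Big(x_k^TRx_k+\gamma^2|u_k-Kx_k|^2+\gamma^2\big(\rho_k^2|y_k|^2-|u_k|^2\big)\Big)ds\to0.$$
All three terms are nonnegative. Along a subsequence, $x_k(0)\to\xi\neq0$. Because of the second term, $(x_k,u_k)$ converges in mean square on $[0,1]$ to the trajectory with $x(0)=\xi$ and $u=Kx$. The other two terms show that $x^TRx=0$ and $|Cx|=\gamma|Kx|$ along this trajectory.

If $x^TQx$ vanishes identically on $[0,1]$, then so do both coefficients in (12). Therefore $x^TQx$ vanishes for all $Q\in\mathcal Q$, in particular at $t=0$. ∎

## II. Causal perturbations

We now admit block-diagonal perturbations. Partition $u=(u_1,\dots,u_\ell)$ and $y=(y_1,\dots,y_\ell)$, where $y_i=C_ix$ and $C_i\ne0$. An input is called *$\rho$-admissible* if almost surely
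$$\beta_i(t):=\int_0^t\big(\rho^2|y_i|^2-|u_i|^2\big)ds\ge0\quad\text{for all $t$ and $i$.}\tag{13}$$
For a mean-square stable system let $\mu=\inf\|D\mathbb LD^{-1}\|$. The infimum is taken over $D=\operatorname{diag}(d_1I,\dots,d_\ell I)>0$, with block sizes matching $y$ on the left and $u$ on the right. For $\ell=1$ we have $\mu=\|\mathbb L\|$. By Theorem A.2, $\rho\mu<1$ holds if and only if the linear matrix inequality
$$\begin{bmatrix}A^TX+XA+N^TXN+\rho^2C^TD^2C&XB\\B^TX&-D^2\end{bmatrix}<0\tag{14}$$
has a solution $X>0$, $D^2>0$.

**Theorem II.1.** *Let (3) be mean-square stable.*

*(i) If $\rho\mu<1$, then every $\rho$-admissible input gives $\mathbb E\int_0^\infty|x|^2dt<\infty$ and $x(t)\to0$ almost surely.*

*(ii) If $\rho\mu>1$, then there is $\kappa>0$ with the following property. For every initial state $x_0$ with $C_ix_0\ne0$ for all $i$, some $\rho$-admissible input gives*
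$$\liminf_{t\to\infty}\frac1t\log\int_0^t|y|^2ds\ge\kappa\quad\text{almost surely.}\tag{15}$$
*It has the form $u_i=\Delta_iy_i$. Each $\Delta_i$ is a linear system of order at most one with adapted coefficients, and its $L^2$-gain is almost surely at most $\rho$.*

Part (i) is the usual small gain argument, and part (ii) is new. Since (15) forces $x$ to be unbounded, the radius does not depend on the notion of stability.

**Corollary II.2.** *If (3) is mean-square stable, then $r_{\rm c}=1/\mu$, the supremum of all $\rho$ for which (14) is feasible. The same radius is obtained if one only requires $x(t)\to0$ almost surely.*

We first construct an input of finite duration which gains energy on average. Then we repeat it without ever violating (13).

### A. Profitable pulses

A *pulse* of length $T$ is a jointly measurable, uniformly bounded family of inputs $u^\xi$ on $[0,T]$, indexed by $\xi\in\mathbb R^n$, such that $u^\xi\to u^0$ in $L^2_w$ as $\xi\to0$. For the trajectory with $x(0)=\xi$ and $u=u^\xi$ we put $F_i(\xi)=\beta_i(T)$. Then $F_i(\xi)\to F_i(0)$ in $L^1$ as $\xi\to0$.

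The pulse is *profitable* for a nonempty set $I\subset\{1,\dots,\ell\}$ if $u_i^\xi=0$ for $i\notin I$ and
$$\mathbb E\min_{i\in I}F_i(0)>0.\tag{16}$$

**Lemma II.3.** *If (3) is mean-square stable and $\rho\mu>1$, then a profitable pulse exists.*

**Proof.** Let $\mu_I$ be the scaled norm of the subsystem $\mathbb L_I$ with input and output blocks in $I$. Choose $I$ minimal with $\rho\mu_I>1$. For inputs $u\in L^2_w$ of this subsystem put
$$q(u)=\big(\rho^2\|(\mathbb Lu)_i\|^2-\|u_i\|^2\big)_{i\in I}.$$
Given $v$, let $v^S$ be zero before time $S$ and afterwards the same functional of $w(S+\cdot)-w(S)$ as $v$ is of $w$. Then $q(v^S)=q(v)$. The cross terms in $q(u+v^S)$ involve only the tails of $u$ and $\mathbb Lu$, so $q(u+v^S)\to q(u)+q(v)$ as $S\to\infty$. As in [2], it follows that the closure of the range of $q$ is a convex cone.

Suppose that this cone misses the open positive orthant. Then there is a nonzero vector $\lambda\ge0$ with $\sum_i\lambda_iq_i(u)\le0$ for all $u$. Let $J$ be its support. If $J=I$, the scaling $d_i=\sqrt{\lambda_i}$ shows $\rho\mu_I\le1$. Otherwise, inputs supported in $I\setminus J$ produce no output in $J$, so that $\mathbb L_I$ is block triangular. Scaling makes its off-diagonal block arbitrarily small, and by minimality
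$$\mu_I\le\max\{\mu_J,\mu_{I\setminus J}\}\le1/\rho .$$
Both cases contradict the choice of $I$.

Thus all components of $q(u)$ are positive for some $u$. By approximation we may assume that $u$ is bounded and supported in an interval $[0,T]$, and that $\mathbb E\beta_i(T)>0$ for $i\in I$ when $x(0)=0$.

Now apply $\sum_{j=0}^{k-1}u^{jS}$ with $S>T$. For fixed $k$, the output due to earlier copies tends to zero in mean square on $[jS,jS+T]$ as $S\to\infty$. Up to an error tending to zero in $L^1$, the final value of $\beta_i$ is therefore at least $\sum_jF_i^{(j)}$. Here the vectors $F^{(j)}$ are independent copies of $(\beta_i(T))_{i\in I}$. By the law of large numbers in $L^1$,
$$\mathbb E\min_{i\in I}\frac1k\sum_{j<k}F_i^{(j)}\longrightarrow\min_{i\in I}\mathbb E\beta_i(T)>0\qquad(k\to\infty).$$
Choosing first $k$ and then $S$ large, we obtain (16) with an input independent of $\xi$. ∎

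### B. Almost sure destabilization

Let $\Phi(t)$ be the fundamental matrix of (3). The next step needs less than mean-square stability, namely
$$\mathbb E\|\Phi(t)\|^p\to0\quad(t\to\infty)\quad\text{for some }p\in(0,2].\tag{17}$$

**Lemma II.4.** *Assume (17), and let a pulse be profitable for $I$. Then there is $\kappa>0$ such that, whenever $C_ix_0\ne0$ for all $i\in I$, some $\rho$-admissible input satisfies (15). It vanishes on $[0,1]$ and outside $I$, and $\beta_i(t)>0$ for $t>0$ and $i\in I$.*

**Proof.** Choose a uniform bound $M$ for $\int_0^T|u^\xi|^2dt$ so large that
$$G(\xi)=\min\{M,\ \min_{i\in I}F_i(\xi)\}$$
satisfies $\mathbb EG(0)=3\alpha>0$. We have $|G|\le M$, and $\mathbb EG$ is continuous at $0$. Hence there is $c>0$ with
$$\mathbb EG(\xi)\ge2\alpha-c|\xi|^{p/2}\quad\text{for all }\xi.\tag{18}$$
Fix $\varepsilon,\theta\in(0,1)$ such that
$$\varepsilon M\le\tfrac12,\qquad\varepsilon M^2\le\tfrac\alpha2,\qquad\frac{c\,\theta}{1-\theta}\le\tfrac\alpha2.$$
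At the end of the pulse, $\mathbb E|x(T)|^p$ is bounded by a constant multiple of $1+|\xi|^p$. By (17) and the independence of increments, we can extend the pulse by zero to a length $\tau>T$ such that
$$\mathbb E|x(\tau)|^p\le\tfrac12\theta^2(1+|\xi|^p)\quad\text{for all }\xi.\tag{19}$$

*Construction.* Let $u=0$ on $[0,1]$, $t_k=1+k\tau$ and $b_0=\min_{i\in I}\beta_i(1)>0$. Given $b_k$, put
$$a_k=\sqrt{\varepsilon b_k},\qquad\xi_k=x(t_k)/a_k.$$
On $[t_k,t_{k+1})$ apply $a_k$ times the extended pulse $u^{\xi_k}$, formed with the Wiener process $w(t_k+\cdot)-w(t_k)$. By linearity, $x(t_k+\cdot)/a_k$ is the trajectory of this pulse from $\xi_k$. Let $G_k$ be the resulting value of $G$, and set
$$b_{k+1}=b_k+a_k^2G_k=(1+\varepsilon G_k)\,b_k\ge b_k/2.\tag{20}$$

*Admissibility.* For $i\in I$ we have $\beta_i(t_{k+1})\ge\beta_i(t_k)+a_k^2G_k$, so $\beta_i(t_k)\ge b_k$ by induction. The input energy on $[t_k,t_{k+1}]$ is at most $a_k^2M\le b_k/2$. Thus $\beta_i\ge b_k/2>0$ on this interval. For $i\notin I$, (13) is trivial.

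*The residual state.* Put $z_k=|\xi_k|^{p/2}$. We work conditionally on $\mathcal F_1$, so that $z_0$ is a constant. Since $a_{k+1}^2\ge a_k^2/2$ and $p\le2$, (19) gives
$$\mathbb E(z_{k+1}^2\mid\mathcal F_{t_k})\le\theta^2(1+z_k^2).$$
Consequently $\sup_k\mathbb Ez_k^2<\infty$ and $\mathbb E(z_{k+1}\mid\mathcal F_{t_k})\le\theta(1+z_k)$. The strong law for martingale differences with bounded second moments yields
$$\sum_{j=1}^{k}z_j\le\theta k+\theta\sum_{j=0}^{k-1}z_j+o(k),$$
and therefore
$$\limsup_{k\to\infty}\frac1k\sum_{j<k}z_j\le\frac\theta{1-\theta}\quad\text{almost surely.}\tag{21}$$

*Growth.* For $|s|\le\frac12$ we have $\log(1+s)\ge s-s^2$. With (18) this gives
$$\mathbb E\big(\log(1+\varepsilon G_k)\mid\mathcal F_{t_k}\big)\ge\varepsilon(2\alpha-cz_k)-\varepsilon^2M^2.$$
The logarithms are bounded, so the same strong law applies to them. By (20) and (21), almost surely
$$\liminf_{k\to\infty}\frac1k\log b_k\ge\varepsilon\Big(2\alpha-\frac\alpha2-\frac\alpha2\Big)=\varepsilon\alpha.$$
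Since $\rho^2\int_0^{t_k}|y|^2ds\ge b_k$, we obtain (15) with $\kappa=\varepsilon\alpha/\tau$. ∎

**Proof of Theorem II.1.** (i) Choose $D$ with $\theta=\rho\|D\mathbb LD^{-1}\|<1$. Let $u^{(k)}$ equal $u$ until $\int_0^t|u|^2ds$ reaches $k$, and zero afterwards. By causality and (13),
$$\|Du^{(k)}\|\le\rho\|DC\Phi x_0\|+\theta\|Du^{(k)}\|.$$
Letting $k\to\infty$, we get $u\in L^2_w$.

By Theorem A.1 there is $X>0$ with $A^TX+XA+N^TXN=-2I$. For large $c$, the process
$$x^TXx+\int_0^t\big(|x|^2-c|u|^2\big)ds$$
is a local supermartingale. It is bounded below by an integrable random variable. So it is a supermartingale and converges almost surely. It follows that $\mathbb E\int_0^\infty|x|^2dt<\infty$ and that $x^TXx$ has a limit, which must be zero.

(ii) Lemmas II.3 and II.4 provide a trajectory with (15). It remains to realize its input by linear systems. For deterministic discrete-time signals, the existence of an interpolating causal contraction is known from [15]. We need an adapted one, and give a formula.

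For $i\notin I$ take $\Delta_i=0$. For $i\in I$, regard the processes $u_i,y_i,\beta_i$ of the constructed trajectory as coefficients, and define $\Delta_i$ by
$$\dot\zeta=-\frac{|u_i|^2}{\beta_i}\,\zeta+\rho^2y_i^Tv,\qquad\zeta(0)=0,\qquad\Delta_iv=\frac{u_i}{\beta_i}\,\zeta.$$
Since $u_i=0$ on $[0,1]$, the coefficients have locally bounded paths. For $v=y_i$ we get $\zeta=\beta_i$, and thus $\Delta_iy_i=u_i$. For arbitrary $v$, with $\eta=\zeta/\beta_i$,
$$\frac d{dt}\frac{\zeta^2}{\beta_i}=\rho^2|v|^2-|\Delta_iv|^2-\rho^2|v-\eta y_i|^2\qquad(t>0).$$
By the Cauchy–Schwarz inequality, $\zeta^2/\beta_i\le\rho^2\int_0^t|v|^2ds$ for $t\le1$, and this tends to zero as $t\downarrow0$. Integration now shows that $\Delta_i$ has gain at most $\rho$. ∎

**Remark II.5.** The proof uses only linearity, the stationary independent increments of $w$, and second moment estimates. With the corresponding Lyapunov equation in (i), Theorem II.1 therefore also holds for the noise term $\sum_j(N_jx+M_ju)\,dw_j$. This includes the input-dependent noise of [9].

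### C. Perturbations without access to the noise

The blocks $\Delta_i$ above depend on $w$ and on $x_0$. For $\ell=1$ both dependences can generically be removed, because the quadratic variations of the output reveal the state. Let $(\mathcal Y_t)$ be the completed filtration generated by $y$.

**Lemma II.6.** *If the pair $(C,N^2)$ is observable, then $x$ is adapted to $(\mathcal Y_t)$ for every input and every deterministic initial state.*

**Proof.** It suffices to show that if $f=c^Tx$ is $(\mathcal Y_t)$-adapted, then so is $h=c^TN^2x$. Put $g=c^TNx$. The martingale parts of $df$ and $dg$ are $g\,dw$ and $h\,dw$, so
$$\langle f\rangle_t=\int_0^tg^2ds,\qquad\langle g^2,f\rangle_t=2\int_0^tg^2h\,ds.$$
Covariations are limits in probability of sums of products of increments. Taking left derivatives, we see first that $g^2$ is adapted and then that $g^2h$ is adapted. Hence so is $h1_{\{g\ne0\}}$.

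The occupation times formula [16, Ch. VI] gives $\int_0^t1_{\{g=0\}}h^2ds=0$. Thus $\int_0^th\,ds=\int_0^th1_{\{g\neq0\}}ds$ is adapted, and so is the continuous process $h$. ∎

If (3) is not mean-square stable, we let $\|\mathbb L\|\in[0,\infty]$ denote the supremum of the gains over finite horizons.

**Theorem II.7.** *Let $\ell=1$, let $(C,N^2)$ be observable, and assume (17). If $\rho\|\mathbb L\|>1$, then there is a non-random causal operator $\Delta$ of gain at most $\rho$ such that the loop $u=\Delta(y)$ satisfies (15) for every $x_0$ with $Cx_0\ne0$. In particular, $r_{\rm det}=1/\|\mathbb L\|$ if (3) is mean-square stable.*

**Proof.** Choose $\tilde\rho<\rho$ with $\tilde\rho\|\mathbb L\|>1$. For $x(0)=0$ and some $T$, there is an input with
$$\mathbb E\int_0^T\big(\tilde\rho^2|y|^2-|u|^2\big)dt>0.$$
By density we may take it constant on the intervals $[jh,(j+1)h)$ of a uniform grid.

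Maximize this functional over such step inputs by backward induction. If the optimal value from time $(j+1)h$ on is a quadratic form in the state, then the value from time $jh$ on is a quadratic form in $x(jh)$ and the input $v$ of step $j$. Let $v^TH_jv$ be its restriction to $x(jh)=0$. If $H_j<0$, the maximizer is linear in $x(jh)$ and the induction continues. If this held for all $j$, the maximum for $x(0)=0$ would be zero. So the induction stops at some $j$, with $v^TH_jv\ge0$ for some $v\ne0$.

Shift this step to time zero and shorten $T$ accordingly. We obtain an input which equals $v$ on the first interval and $K_jx(jh)$ on the later ones. Its functional is nonnegative for $\tilde\rho$. As the input is nonzero, the functional is positive for $\rho$.

By Lemma II.6, $K_jx(jh)=\psi_j(y|_{[0,jh]})$ almost surely along this trajectory, with Borel functions $\psi_j$. Approximate $\psi_j$ in mean square by bounded continuous functions $\varphi_j^{\nu_j}$ on the space of continuous paths, and use these as feedback laws. Let $\nu_1\to\infty$ first, then $\nu_2\to\infty$, and so on. In each limit the later feedback laws are fixed, bounded and continuous, so the whole input converges in $L^2_w$. The iterated limit is the original input. Hence the functional is positive for some finite choice of the $\nu_j$.

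Applied from an arbitrary initial state $\xi$, these feedback laws form a profitable pulse. Continuity at $\xi=0$ follows by induction over the grid.

Now use the construction in Lemma II.4, and put $u=0$ if $b_0=0$. The numbers $b_k,a_k,G_k$ and the input are all computed from the past of $y$. This defines a causal operator on all continuous signals, independent of $w$ and $x_0$. The proof of admissibility did not use the system equation, so its gain is at most $\rho$. The loop has a unique solution, since the input is piecewise constant and fixed at the start of each interval. ∎

## III. Examples

### A. Memory can be essential

In (8), replace the output by $y=(\epsilon x_1,x_2)$ with $\epsilon>0$. This does not decrease $\|\mathbb L\|$, and $C$ is now invertible. Theorem II.7 gives $r_{\rm det}\le\delta^{3/2}$.

On the other hand, $|u|\le\rho|y|$ implies $|u|\le\rho(\epsilon|x_1|+|x_2|)$. The comparison argument of Theorem I.1 and the continuity of eigenvalues show that $r_{\rm m}\ge\delta/2$ for small $\epsilon$. So a non-random perturbation with memory can destabilize at an arbitrarily small fraction of the gain needed by any memoryless one, even one that knows the noise.

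### B. Rotational noise

In Theorem I.3 let $n=2$, and let $N$ have non-real eigenvalues. The common zeros of $\mathcal Q$ form a cone which is invariant under $e^{tN}$. Every nonzero orbit meets every line through the origin. Hence a nonzero common zero exists only if $\mathcal Q=\{0\}$.

In that case $R=0$ and $K=\Delta C$ for a matrix $\Delta$ of norm $1/\gamma$. By (11), this matrix destabilizes the system. For such systems, (4) is therefore an equality only if the bound is attained by a constant linear perturbation.

### C. Stabilization by noise is not robust

Consider
$$dx=(x+u)\,dt+2x\,dw,\qquad y=x.$$
Here $\Phi(t)=e^{-t+2w(t)}$, so (17) holds for $p<1/2$. Under $|u|\le\rho|y|$ we have $|x(t)|\le e^{\rho t}\Phi(t)|x_0|$. Almost sure stability thus survives all memoryless perturbations with $\rho<1$; see [17] for general robustness results of this kind. However, $\mathbb E\Phi(t)^2=e^{6t}$ and $\|\mathbb L\|=\infty$. By Theorem II.7, non-random causal perturbations of arbitrarily small gain destabilize the system with probability one.

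The loss of all margin is a general phenomenon.

**Corollary III.1.** *Let $\ell=1$, let $(A,B)$ be controllable and $(C,A)$ observable, and assume (17). If (3) is not mean-square stable, then for every $\rho>0$ and every $x_0$ with $Cx_0\neq0$, some $\rho$-admissible input satisfies (15) with some $\kappa>0$.*

**Proof.** Suppose that $\|\mathbb L\|<\infty$. A deterministic input on $[0,1]$ steers $\mathbb Ex(1)$ from zero to any $\xi$. By Jensen's inequality, $\mathbb E\int_0^\infty|C\Phi\xi|^2dt<\infty$. For the free motion, Jensen's inequality and observability also give
$$\mathbb E\Big(\int_t^{t+1}|y|^2ds\Bigm|\mathcal F_t\Big)\ge\int_0^1|Ce^{As}x(t)|^2ds\ge c|x(t)|^2$$
with $c>0$. Hence $\mathbb E\int_0^\infty|\Phi\xi|^2dt<\infty$ for all $\xi$. By Theorem A.1 the system is then mean-square stable, a contradiction.

So $\|\mathbb L\|=\infty$. For every $\rho>0$, some bounded input of finite duration is therefore a profitable pulse, and Lemma II.4 applies. ∎

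## IV. Conclusions

Formula (2) carries over to Itô systems for some classes of perturbations and fails for others. The table summarizes the results for mean-square stable systems.

| Perturbations | Radius equal to $1/\lVert\mathbb L\rVert$? | Reference |
|---|---|---|
| Memoryless, Lipschitz | No, the ratio is unbounded | Thm. I.1 |
| Memoryless, random | No; algebraic criterion for minimal systems | Thms. I.1, I.3 |
| Causal, linear, non-random | No, the ratio is unbounded | Thm. I.1 |
| Causal, linear, random | Yes; $1/\mu$ for several blocks | Thm. II.1 |
| Causal, nonlinear, non-random | Yes, if $(C,N^2)$ is observable | Thm. II.7 |

In the last two cases, a norm defined through expectations also gives the exact margin of almost sure stability. We have not determined $r_{\rm det}$ without the observability condition, nor the radius for causal operators of bounded incremental gain.

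## Appendix

### Mean-square stability

System (3) is called mean-square stable if $\mathbb E\|\Phi(t)\|^2\to0$. This implies that $A$ is Hurwitz.

**Theorem A.1** ([18]). *The following are equivalent.*

*(i) System (3) is mean-square stable.*

*(ii) $\mathbb E\int_0^\infty\|\Phi(t)\|^2dt<\infty$.*

*(iii) For every $Y>0$ there is $X>0$ with $A^TX+XA+N^TXN=-Y$.*

### The bounded real lemma

**Theorem A.2** ([9]). *Let $\gamma>0$. System (3) is mean-square stable with $\|\mathbb L\|<\gamma$ if and only if some $X>0$ satisfies*
$$A^TX+XA+N^TXN+C^TC+\gamma^{-2}XBB^TX<0.$$
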